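\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Local Improvement with Duplicate Dominant Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Zhang (2026) proves that an extensive-form mechanism with no duplicate dominant strategies is local improvement solvable under one-situation neighbors exactly when it is strictly action-proof. I remove the hypothesis on duplicates. I first characterize solvability in every finite game of perfect recall, for neighbors that differ at any given number of situations. I then show that duplicates add no implementation power under one-situation neighbors: with strict preferences, every solvable non-bossy mechanism can be pruned to a strictly action-proof mechanism that implements the same rule. On connected type spaces, including convex sets of quasilinear values, pruning leaves each player at most one choice on each play. The pruning theorem fails with arbitrary ties, for bossy mechanisms, and under two-situation neighbors. Finally, deciding solvability is coNP-complete when duplicates are allowed, and takes polynomial time under perfect information.

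\medskip
\noindent\textit{JEL codes:} C72, D47, D82.
\end{abstract}

\section{Introduction}

A participant who revises her plan one decision at a time may stop before she finds her dominant strategy. \citet{zhang} calls a mechanism local improvement solvable if this cannot happen, so that every strategy that is not dominant is improved by a neighbor. In an extensive-form mechanism the basic neighbors are the one-situation neighbors, which differ in one action. Theorem~2 of \citet{zhang} states that a type has a strictly action dominant strategy if and only if the mechanism is solvable for her under these neighbors and she has no duplicate dominant strategies.

The theorem does not say when a mechanism with duplicates is solvable, and duplicates are hard to avoid. Suppose you are offered an object for \$3. If it is worth exactly \$3 to you, accepting and declining are duplicates. Such a type exists in every finite strategy-proof mechanism in which values range over an interval, unless one strategy is dominant for all values. Duplicates also arise without indifference between outcomes. A form may offer two routes to the same object, or ask a question whose answer matters only to other participants.

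Duplicates change how mistakes are corrected. Without them, the only correction of a first wrong action is the recommended action at the same situation. With them, a participant may go back and take another route, and the route that helps may depend on what she planned to do after the mistake. Theorem~\ref{thm:char} shows that these corrections are all that matters. It gives a necessary and sufficient condition for solvability in every finite game of perfect recall, under $k$-situation neighbors for every $k$. For $k=1$ and no duplicates, the condition is strict action dominance.

Can a designer use duplicates to implement more rules? Theorem~\ref{thm:prune}, the main result, shows that under one-situation neighbors she cannot, provided preferences are strict and the mechanism is non-bossy. Every solvable mechanism then contains a strictly action-proof mechanism with the same rule, obtained by deleting actions. No richness of the type space and no restriction on information is needed. Solvability and strict action-proofness therefore implement the same rules under any bound on the number of actions or moves. Examples show that strictness, non-bossiness, and $k=1$ are each needed.

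When the type space is connected, the mechanism that remains is very simple. By Theorem~\ref{thm:connected}, each player chooses at most once on each play. This covers the full and single-peaked domains of rankings and all convex sets of quasilinear values, ties included. On these domains a designer cannot split a payoff-relevant decision into smaller questions and keep solvability. Two-situation neighbors impose no such restriction.

The condition in Theorem~\ref{thm:char} involves several corrections at once, whereas action dominance compares two actions. Theorem~\ref{thm:complexity} shows that this cannot be avoided: deciding solvability is coNP-complete, so no test that runs in polynomial time characterizes it unless $\mathrm{P}=\mathrm{NP}$. The theorem also gives efficient tests for games with few corrections and for games of perfect information.

Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:criterion} gives the characterization, Section~\ref{sec:pruning} the pruning results, and Section~\ref{sec:complexity} the complexity results. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains the longer proofs.

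\section{Related literature}
\label{sec:related}

The closest work is \citet{zhang}, which introduces local improvement solvability and action-proofness and shows by example that duplicates separate them. The proof of Theorem~\ref{thm:char} builds on Zhang's device of freezing a bad continuation while the rest of the strategy is improved. Zhang also asks which strategy-proof rules have a solvable implementation. Section~\ref{sec:pruning} addresses that question for the neighbors defined by an extensive form. \citet{yang} study a related local-to-global requirement on ordered menus.

Comparisons between actions go back at least to the agent normal form of \citet{selten}. \citet{catonini} characterize dominant strategies through the actions they prescribe, and Lemma~\ref{lem:optimal} below is an elementary statement of the same kind. \citet{ganzfried} defines dominated actions with the player's other actions held fixed, and gives a polynomial test for her last decisions in two-player games. \citet{golowich} study the computation of obviously strategy-proof mechanisms. These papers do not ask where repeated local improvements end.

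Pruning unused actions is a standard step in the study of obvious strategy-proofness, following \citet{li}, and \citet{mackenzie} proves a revelation principle for that concept. There the reduction preserves an incentive property. Here it produces a stronger one. \citet{pycia} show that on their rich domains, a pruned strongly obviously strategy-proof mechanism gives each agent at most one payoff-relevant move on each path. Theorem~\ref{thm:connected} reaches a conclusion of this form from local improvement solvability, which also admits mechanisms such as the sealed-bid second-price auction. Its domain condition extends the connectedness by adjacent exchanges used by \citet{sato}.

\section{The criterion with duplicates}
\label{sec:criterion}

\subsection{Basic setup}

The model is that of \citet{zhang}. A mechanism $\Gamma$ is a finite game tree of perfect recall with an outcome at each terminal node. A situation is a set of nodes at which a player moves and which she cannot distinguish. I allow situations with a single action, since they affect none of the conditions below.

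Fix a player. A strategy $s$ specifies an action $s_h$ at each of her situations $h$. A contingency $c$ is a profile of pure strategies of the others, including nature. Each of her types has a utility over outcomes. For a given type, write $s'\ge s$ if $s'$ pays at least as much as $s$ in every contingency. The strategy $s'$ \emph{improves} $s$ if, in addition, it pays more in some contingency. A strategy $s^*$ is \emph{dominant} if $s^*\ge s$ for all $s$.

A \emph{move} is a pair $e=(g,b)$ of a situation and an action there. A strategy \emph{reaches} $g$ if it plays toward $g$ at each of the player's situations preceding $g$. It \emph{uses} $e$ if it reaches $g$ and plays $b$. Let $F(e)$ be the set of her situations that follow $g$ through $b$. A \emph{continuation} of $e$ is an assignment of actions to $F(e)$. Let $C_g$ be the set of contingencies consistent with some node of $g$. Perfect recall gives three standard facts.

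\begin{itemize}
\item[(R1)] The play of $(s,c)$ visits $g$ if and only if $s$ reaches $g$ and $c\in C_g$. If $g$ precedes $h$, then $C_h\subseteq C_g$.
\item[(R2)] On $C_g$, the play of a strategy that uses $e=(g,b)$ is determined by its continuation of $e$. Outside $C_g$, actions at $g$ and after $g$ do not affect play.
\item[(R3)] If $e$ is the player's last move on the play of $(s,c)$, every strategy that uses $e$ has the same play in $c$. If she has no move on that play, every strategy has the same play in $c$.
\end{itemize}

Let $d$ count the situations at which two strategies, or two continuations of the same move, differ.

\begin{definition}[Solvability]
For $k\ge1$, the mechanism is $k$-solvable for a type if every strategy $s$ that is not dominant is improved by some $s'$ with $d(s,s')\le k$. It is $k$-solvable if this holds for every type of every player.
\end{definition}

Zhang's definition requires all strategies with no improving neighbor to be payoff-equivalent. The two formulations agree by Theorem~1(a) of \citet{zhang}, so $1$-solvability is local improvement solvability under one-situation neighbors. By finiteness, solvability implies that a dominant strategy exists.

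\begin{definition}[Action dominance]
A strategy $s^*$ is action dominant if, at each situation $h$ it reaches and for each $a\ne s^*_h$, every continuation of $(h,s^*_h)$ pays at least as much as every continuation of $(h,a)$ in each contingency of $C_h$. It is strictly action dominant if each such pair of continuations also differs in payoff in some contingency of $C_h$.
\end{definition}

These are Zhang's conditions, because $F(h,s^*_h)$ and $F(h,a)$ are disjoint. A mechanism is \emph{(strictly) action-proof} if every type of every player has a (strictly) action dominant strategy. I use two results of \citet{zhang}: an action dominant strategy is dominant (Proposition~5(a)), and a strictly action-proof mechanism is $1$-solvable (Theorem~2).

Two dominant strategies are \emph{duplicates} if they differ at a situation that both reach. To see why duplicates are common, suppose that the type space is a connected topological space, utilities are continuous in the type, and every type has a dominant strategy. The sets $\Theta(s)$ of types for which $s$ is dominant form a finite closed cover. If no type has duplicates and $\Theta(s)$ meets $\Theta(s')$, then $s$ and $s'$ induce the same plays, so $\Theta(s)=\Theta(s')$. Connectedness then makes one strategy dominant for all types.

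\subsection{Mistakes and corrections}

Fix a type that has a dominant strategy. Call a move \emph{optimal} if some dominant strategy uses it.

\begin{lemma}
\label{lem:optimal}
A strategy is dominant if and only if every move it uses is optimal.
\end{lemma}

\begin{proof}
Necessity is the definition. If $s$ uses only optimal moves, then by (R3) its play in each contingency is that of some dominant strategy. It therefore earns the highest possible payoff in each contingency.
\end{proof}

\begin{definition}[First mistake and correction]
A first mistake is a move $(h,a)$ that is not optimal, at a situation that some dominant strategy reaches. Its corrections are the optimal moves at $h$, together with the optimal moves at situations preceding $h$ that do not lead toward $h$.
\end{definition}

Let $q$ use a first mistake, let $e=(g,b)$ be one of its corrections, and let $r$ be a continuation of $e$. Write $q[e,r]$ for the strategy that plays $b$ at $g$, follows $r$ on $F(e)$, and agrees with $q$ elsewhere. With $\min\emptyset=\infty$, define the \emph{cost} of the correction as
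\[
\kappa(q,e)=1+\max_{r}\ \min\big\{d(r,r'):\ q[e,r']\text{ improves }q\big\}.
\]
One change selects the correction. The others repair its continuation, starting from the least favorable one, until it improves $q$. The repaired continuation need not be optimal.

\begin{theorem}
\label{thm:char}
Let $k\ge1$. The mechanism is $k$-solvable for a type if and only if the type has a dominant strategy and, for every first mistake and every strategy $q$ that uses it, some correction $e$ of that mistake has $\kappa(q,e)\le k$. For $k=1$, the last inequality says that
\begin{equation}
q[e,r]\text{ improves }q\quad\text{for every continuation $r$ of $e$.}
\label{eq:sure}
\end{equation}
\end{theorem}

\begin{proof}
Suppose the condition holds and $s$ is not dominant. By Lemma~\ref{lem:optimal}, $s$ uses a move that is not optimal, and an earliest such move is a first mistake. Take a correction $e$ with $\kappa(s,e)\le k$, and let $r$ be the restriction of $s$ to $F(e)$. Some $r'$ with $d(r,r')\le k-1$ makes $s[e,r']$ improve $s$, and $d(s,s[e,r'])\le k$.

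Conversely, suppose that a dominant strategy exists, that $q$ uses the first mistake $(h,a)$, and that $\kappa(q,e)>k$ for each of its corrections. For each correction $e$, choose a continuation $r_e$ such that no $r'$ with $d(r_e,r')\le k-1$ makes $q[e,r']$ improve $q$.

Let $W$ be the set of strategies that use no correction of $(h,a)$. It contains $q$. It contains no dominant strategy, since a dominant strategy either leaves the path to $h$ by an optimal move or makes an optimal move at $h$. Choose $p\in W$ with $p\ge q$ that no member of $W$ improves. The sets $F(e)$ of the corrections are pairwise disjoint, and $p$ reaches none of their situations. We may therefore assume that $p$ equals $r_e$ on $F(e)$ for every correction $e$.

Suppose $p'$ improves $p$ and $d(p,p')\le k$. Then $p'\notin W$, so $p'$ uses a correction $e=(g,b)$. Since $p$ does not use $e$, the two differ at $g$ or before $g$. The restriction $r'$ of $p'$ to $F(e)$ thus satisfies $d(r_e,r')\le k-1$. By (R2), $q[e,r']$ pays as $p'$ does on $C_g$ and as $q$ does elsewhere. We have $p'\ge q$, and $q[e,r']$ does not improve $q$, so $p'$ and $q$ pay the same on $C_g$.

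Let $p''$ follow $q$ at $g$ and after $g$, and follow $p'$ elsewhere. It uses $(h,a)$, so it lies in $W$. It is payoff-equivalent to $p'$, so it improves $p$. This contradicts the choice of $p$. Hence $p$ has no improvement within distance $k$, although it is not dominant.
\end{proof}

When a dominant strategy and a first mistake exist, the least $k$ for which the mechanism is $k$-solvable is therefore
\begin{equation}
\max_{(h,a)}\ \max_{q\text{ uses }(h,a)}\ \min_{e\text{ corrects }(h,a)}\kappa(q,e),
\label{eq:radius}
\end{equation}
where the outer maximum is over first mistakes.

Without duplicates, all dominant strategies use the same moves, say those of $s^*$. The first mistakes are then the other moves at the situations $s^*$ reaches, and the only correction of $(h,a)$ is $(h,s^*_h)$. Condition (\ref{eq:sure}) becomes strict action dominance of $s^*$, as in Zhang's theorem.

With duplicates, corrections at earlier situations cannot be ignored. Take any game with a single contingency, and add a first move at which the agent either plays the game or collects its highest payoff at once. The new game is $1$-solvable, however hard the mistakes inside the old one are to repair.

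\section{Solvable mechanisms contain action-proof mechanisms}
\label{sec:pruning}

Theorem~\ref{thm:char} treats one type at a time. In a mechanism, the dominant strategy of one type is often a mistake for another. This section uses that fact to recover action-proofness.

\subsection{Pruning}

Identify two outcomes of $\Gamma$ if all types of a player are indifferent between them, and call the resulting classes her \emph{consequences}. In matching, a consequence is her own object. In an auction, it is her own allocation and payment. A type is \emph{strict} if she is not indifferent between distinct consequences. A strict type $\theta$ \emph{refines} a type $\eta$ if every strict preference of $\eta$ is a strict preference of $\theta$. Every weak preference of $\theta$ is then a weak preference of $\eta$.

A \emph{pruning} deletes actions and everything that follows them, leaving at least one action at each remaining situation. In the spirit of \citet{ss}, call a mechanism \emph{non-bossy} if a change in one player's strategy that leaves her consequence unchanged leaves the outcome unchanged. This is automatic when distinct outcomes are distinct consequences for everyone, as in voting with strict preferences.

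A mechanism \emph{implements} a rule if the types can be assigned dominant strategies that produce the rule's outcome at every type profile and every strategy of nature. If all types are strict, a non-bossy strategy-proof mechanism implements exactly one rule. Indeed, replacing one dominant strategy by another leaves the player's consequence, and hence the outcome, unchanged.

\begin{theorem}
\label{thm:prune}
Let $\Gamma$ be $1$-solvable.

(a) For each player there is a pruning of her actions alone in which each of her strict types has a strictly action dominant strategy that is dominant in $\Gamma$. For every type that the strict type refines, the same strategy is action dominant in the pruning and dominant in $\Gamma$.

(b) If all types are strict and $\Gamma$ is non-bossy, then $\Gamma$ has a strictly action-proof pruning that implements the same rule.
\end{theorem}

The proof is in Appendix~\ref{app:prune}. At a first situation of the player, group her strict types by their sets of optimal actions. A given action may be optimal for several groups. The main step shows that solvability forces each group to have an action of its own, optimal for no other group. It also shows that each type likes what anyone in her group obtains at least as much as what anyone outside it obtains, in every contingency. Keeping one such action per group and repeating at later situations gives action dominance. A second pruning gives strictness.

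Part (a) does not need non-bossiness. Deleting other players' actions only removes contingencies, which preserves action dominance. So if every type is refined by a strict type, making the deletions of (a) for all players gives an action-proof mechanism. Part (b), together with the fact that strict action-proofness implies $1$-solvability, gives an equivalence with no hypothesis on duplicates.

\begin{corollary}
\label{cor:equivalence}
Let all types be strict, and consider any class of non-bossy mechanisms that is closed under pruning. A rule has a $1$-solvable implementation in the class if and only if it has a strictly action-proof implementation in the class.
\end{corollary}

The class may bound the number of actions at a situation or the length of a play, or it may require perfect information. Under perfect information, any two terminal nodes that follow different actions at a player's node are consistent with a common contingency. Action dominance then coincides with the strong obvious dominance of \citet{pycia}, so the pruning in (b) is strongly obviously strategy-proof.

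\subsection{Connected type spaces}

\begin{definition}[Connected type space]
\label{def:connected}
Two strict types $\theta$ and $\tau$ are adjacent if the consequences can be partitioned into blocks with two properties. First, $\theta$ and $\tau$ rank two distinct consequences oppositely exactly when they lie in the same block. Second, every strict type agrees with $\theta$ within all blocks or with $\tau$ within all blocks. The type space is connected if any two strict types are joined by a chain of adjacent strict types, and every type is refined by a strict type.
\end{definition}

Rankings that differ by one exchange of consecutive entries are adjacent, so the full strict domain and the single-peaked domain are connected. Appendix~\ref{app:convex} shows that a convex subset of $\mathbb{R}^m$ is connected whenever the utility of each outcome is affine in the type. This includes convex sets of quasilinear values for any number of goods.

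Call a situation \emph{pivotal} if some action there fails to be optimal for some strict type, and no preceding situation has this property. An action at $h$ is \emph{safe} for a type if all of its continuations give her the dominant payoff throughout $C_h$.

\begin{theorem}
\label{thm:connected}
Let a player's type space be connected.

(a) If $\Gamma$ is $1$-solvable for all her types, there is a pruning of her actions in which every type keeps a dominant strategy of $\Gamma$ and each play visits at most one of her situations with more than one action.

(b) Suppose that each of her types has a dominant strategy and each of her moves is optimal for some strict type. Then $\Gamma$ is $1$-solvable for all her types if and only if every type has a safe action at every pivotal situation.
\end{theorem}

The proof is in Appendix~\ref{app:connected}. Each group of types has a member adjacent to a type outside the group. That member's preferences leave no room for two types in the group to obtain different consequences.

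Part (b) describes the solvable mechanisms without useless moves completely, ties and duplicates included. The player may first make any number of moves at which no type can err. At the first situation where some type can err, every type must be able to secure her dominant payoff with one action. Zhang's observation that the ascending clock auction is not $1$-solvable thus reflects a general obstacle. Staying in at a low price does not protect a bidder from staying in too long.

\subsection{What pruning does not achieve}

Allowing two changes at once removes the obstacle. The next construction uses the tree of simple paths of a graph, as in \citet{godsil}.

\begin{proposition}
\label{prop:walk}
Let $\Gamma$ be local improvement solvable under neighbor relations whose graphs are connected and have degree at most $\Delta$. Every rule that $\Gamma$ implements is implemented by a $2$-solvable mechanism with at most $\Delta+1$ actions at each situation of a strategic player.
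\end{proposition}

\begin{proof}
Each player privately walks in her neighbor graph from a fixed strategy of $\Gamma$, observing nothing about the others. At each step she either submits her current strategy or moves to an unvisited neighbor. The outcome is that of $\Gamma$ at the submitted strategies. Every strategy of $\Gamma$ can be submitted, so improvement and dominance are inherited from $\Gamma$. Suppose she submits $x$, which is not dominant, and let $y$ be an improving neighbor. If her walk has visited $y$, one change makes her stop there. Otherwise at most two changes make her move from $x$ to $y$ and stop.
\end{proof}

For bids on a grid, with the walk starting at zero, this is a private ascending clock. When the graph has cycles, the construction creates duplicates, and part (c) below shows that they cannot always be pruned away.

\begin{proposition}
\label{prop:limits}
(a) There is a $1$-solvable non-bossy mechanism, with one type that is not strict, that has no action-proof pruning in which every type keeps a dominant strategy of the original mechanism.

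(b) There is a $1$-solvable mechanism with strict types that implements a non-bossy rule, but has no action-proof pruning that implements this rule.

(c) For every $k\ge2$, there is a $2$-solvable non-bossy mechanism with strict types such that no pruning that implements the same rule is both $k$-solvable and free of duplicates.
\end{proposition}

The examples are in Appendix~\ref{app:limits}. In (b), a rule is non-bossy if its direct mechanism is. So in Theorem~\ref{thm:prune}(b), non-bossiness cannot even be weakened to a condition on the rule.

\section{The difficulty of checking the criterion}
\label{sec:complexity}

The input in this section is an explicit game tree with the rational payoffs of one type. Let $D$ be the largest number of corrections of a first mistake, with $D=0$ if there is no first mistake. Without duplicates, $D\le1$.

\begin{theorem}
\label{thm:complexity}
(a) For every fixed $k\ge1$, deciding $k$-solvability is coNP-complete. For $k=1$ this holds even if payoffs are $0$ or $1$, the only other player is nature, and the agent moves twice on each play. For $k\ge2$ it holds even without duplicates.

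(b) $1$-solvability can be decided in time $2^{O(D)}$ times a polynomial in the input size. The factor cannot be reduced to $2^{o(D)}$ unless the exponential time hypothesis fails.

(c) Under perfect information, the least $k$ for which the game is $k$-solvable, if there is one, can be computed in polynomial time.
\end{theorem}

The proof is in Appendix~\ref{app:complexity}. In the hard games, the continuations of one mistake are the truth assignments of a formula, and each clause is a correction. A correction satisfies (\ref{eq:sure}) exactly for the assignments that falsify its clause. The game is solvable when the corrections cover all assignments, that is, when the formula is unsatisfiable.

Unless $\mathrm{P}=\mathrm{NP}$, dropping either of the two restrictions in Zhang's theorem, no duplicates or $k=1$, therefore rules out an efficient test for general games.

\section{Design implications and conclusion}
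\label{sec:conclusion}

Duplicates can make a mechanism solvable when it is not action-proof, and they make solvability hard to verify. For a designer who uses non-bossy mechanisms and faces strict preferences, they nevertheless add no rules under one-situation neighbors. She may restrict attention to strictly action-proof mechanisms and, on a connected type space, to mechanisms that ask each participant one question. If participants can revise two decisions together, many small questions can replace one large question, and offering several routes to the same outcome can help.

Two questions remain. For bossy mechanisms, Theorem~\ref{thm:prune}(a) preserves each player's dominant payoffs but need not preserve the rule. Which additional rules become implementable when the number of actions is bounded? And for $k\ge2$, Proposition~\ref{prop:walk} gives only an upper bound on the number of actions that a rule needs. I do not know the least such number.

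\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:prune}}
\label{app:prune}

Fix a player who has a strict type. Only her strict types are considered until the final steps. All dominant strategies of a strict type $\theta$ give the same consequence $o_\theta(c)$ in contingency $c$. Let $T(e)$ be the set of strict types for which the move $e$ is optimal, and let $T(h)$ be the set of those with a dominant strategy that reaches $h$. If $e$ is her last move before $h$, then $T(h)=T(e)$. If $h$ has no predecessor, $T(h)$ contains all strict types. All these sets refer to $\Gamma$.

Call $h$ \emph{unsplit} if $T(h)$ is nonempty and, for every move $e$ at a situation preceding $h$, the set $T(e)$ either contains $T(h)$ or is disjoint from it. The \emph{groups} at $h$ are the classes of types in $T(h)$ that have the same optimal actions at $h$. For fixed $h$, write $o\ge_\theta o'$ if $\theta$ weakly prefers $o(c)$ to $o'(c)$ for all $c\in C_h$. Write $o>_\theta o'$ if, in addition, $o$ and $o'$ differ on $C_h$.

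\begin{lemma}
\label{lem:groups}
Let $\Gamma$ be $1$-solvable for the player's strict types, let $h$ be unsplit, and let $P$ be a group at $h$.

(a) Some action $b_P$ has $T(h,b_P)=P$.

(b) If $\theta,\rho\in P$ and $\tau\in T(h)\setminus P$, then $o_\rho>_\theta o_\tau$.
\end{lemma}

\begin{proof}
Step one. Let $\theta,\tau\in T(h)$, and suppose $(h,a)$ is optimal for $\tau$ but not for $\theta$. I claim that some action $b$ at $h$ satisfies
\begin{equation}
\theta\in T(h,b),\qquad \tau\notin T(h,b),\qquad o_\rho>_\theta o_\tau\ \text{ for all }\rho\in T(h,b).
\label{eq:separate}
\end{equation}
Let $q$ be a dominant strategy of $\tau$ that uses $(h,a)$. This move is a first mistake for $\theta$, so Theorem~\ref{thm:char} gives a correction $e=(g,b)$ that satisfies (\ref{eq:sure}) for $\theta$. For each $\rho\in T(e)$, some continuation of $e$ yields $o_\rho$ on $C_g$. Hence, for $\theta$, $o_\rho$ is at least as good as $o_\tau$ throughout $C_g$ and better somewhere in $C_g$. In particular $\tau\notin T(e)$, while $\theta\in T(e)$. Since $h$ is unsplit, $g$ cannot precede $h$. So $g=h$, which proves (\ref{eq:separate}).

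Step two. If two types lie in different groups, one has an optimal action at $h$ that the other lacks. By step one, each then has an optimal action that the other lacks. Thus (\ref{eq:separate}) can be satisfied for every ordered pair of types in different groups.

Step three. If $P=T(h)$, any action that is optimal for $P$ proves (a), and (b) is empty. Otherwise fix $\theta\in P$ and $\tau\in T(h)\setminus P$. Among the types $\tau'\in T(h)\setminus P$ with $o_{\tau'}\ge_\theta o_\tau$, choose one for which $o_{\tau'}$ is maximal under $\ge_\theta$. One exists because there are finitely many functions from $C_h$ to consequences. Let $b$ satisfy (\ref{eq:separate}) for $(\theta,\tau')$. Every $\rho\in T(h,b)$ has
\[
o_\rho>_\theta o_{\tau'}\ge_\theta o_\tau ,
\]
so maximality gives $T(h,b)\subseteq P$. The reverse inclusion holds because $b$ is optimal for $\theta$ and $P$ is a group. This proves (a), and the displayed inequality proves (b).
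\end{proof}

\begin{lemma}
\label{lem:strict}
In any mechanism, suppose each strict type of a player has an action dominant strategy, and some strict type has no strictly action dominant strategy. Then one of her actions can be deleted so that each strict type still has an action dominant strategy, with the same consequences as before.
\end{lemma}

\begin{proof}
Choose an action dominant strategy $s^\theta$ for each strict type. If some move is used by none of them, take an earliest such move. Some $s^\theta$ reaches its situation and plays another action there. Deleting the move only removes inequalities from the definition of action dominance, so we are done.

Suppose then that every move is used by some $s^\theta$. Since strict action dominance fails for a strict type, there are a situation $h$, actions $a\ne b$, and continuations of $(h,a)$ and $(h,b)$ that give the same consequence $y(c)$ for every $c\in C_h$.

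Fix $c\in C_h$. Consider the player's last move in $c$ when she uses $(h,a)$ with the given continuation, and let $s^\rho$ use that move. Then $s^\rho$ uses $(h,a)$, and by (R3) it yields $y(c)$. By action dominance against $b$, every continuation of $(h,a)$ gives in $c$ a consequence that $\rho$ likes at least as much as $y(c)$. By dominance of $s^\rho$, none gives a better one. Since $\rho$ is strict, all of them give $y(c)$. Exchanging $a$ and $b$ shows the same for $(h,b)$.

Delete $b$, and let the types that used it play $a$ with any continuation. Their consequences are unchanged. Their inequalities at $h$ are those that held for $b$, and their inequalities after $(h,a)$ are equalities. All other inequalities, for every type, are among those that held before.
\end{proof}

\emph{Part (a).} Prune from the top. Situations without a predecessor are unsplit. At a retained unsplit situation $h$, keep one action $b_P$ from Lemma~\ref{lem:groups}(a) for each group $P$, and delete the rest. A situation $h'$ immediately after $(h,b_P)$ has $T(h')=P$, and it is unsplit. Indeed, moves at $h$ do not split a group, and moves before $h$ do not split $T(h)\supseteq P$. The construction therefore continues through the tree. Call the result $\Gamma'$.

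Let $s^\theta$ play the action of $\theta$'s group at each retained $h$ with $\theta\in T(h)$. It reaches only such situations and uses only optimal moves, so it is dominant in $\Gamma$ by Lemma~\ref{lem:optimal}.

Consider any strategy of $\Gamma'$ that uses $(h,b_P)$, and any $c\in C_h$. Its last move $e$ in $c$ is retained, and it equals or follows $(h,b_P)$. Hence $\emptyset\ne T(e)\subseteq P$, and by (R3) the consequence is $o_\rho(c)$ for some $\rho\in P$. In the same way, any continuation of another retained action at $h$ gives $o_\tau(c)$ for some $\tau\in T(h)\setminus P$. By Lemma~\ref{lem:groups}(b), every $\theta\in P$ weakly prefers the first consequence. So each $s^\theta$ is action dominant in $\Gamma'$.

Now apply Lemma~\ref{lem:strict} until every strict type has a strictly action dominant strategy. The process ends because the tree is finite. The final strategy of $\theta$ still yields $o_\theta$, so it is dominant in $\Gamma$. Dominance and action dominance consist of weak preferences, so they pass to every type that $\theta$ refines.

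\emph{Part (b).} Make the deletions of part (a) for all players together. Each player loses only contingencies through the others' deletions, so the selected strategies remain action dominant. They are dominant in $\Gamma$, so they produce its unique rule. If strict action dominance now fails for some player, apply Lemma~\ref{lem:strict} to her. The deletion preserves action-proofness for everyone. It preserves her consequences and therefore, by non-bossiness, the rule. After finitely many deletions the mechanism is strictly action-proof. $\square$

\subsection{Convex type spaces}
\label{app:convex}

Let the type space be convex, with affine utilities, and work in its affine hull. For two distinct consequences, the utility difference is a nonzero affine function, whose zero set is empty or a hyperplane. The strict types are the types outside these finitely many hyperplanes. Interior strict types are dense, and a strict type close enough to $\eta$ refines $\eta$.

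It follows that the ranking of any strict type holds on an open subset of the interior. Types with the same ranking are adjacent, with singleton blocks. Given two strict types, choose points with their rankings so that the segment between them meets no intersection of two distinct hyperplanes. This is possible because those intersections have codimension at least two.

Along the segment, the ranking changes only when a single hyperplane $\{\lambda=0\}$ is crossed. Put two consequences in the same block if their utilities coincide on this hyperplane. For distinct consequences, this means that their utility difference is a nonzero multiple of $\lambda$. These are exactly the pairs reversed at the crossing, and every strict type ranks all of them according to the sign of $\lambda$ at that type. The types just before and just after the crossing are therefore adjacent. $\square$

\subsection{Proof of Theorem \ref{thm:connected}}
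\label{app:connected}

\begin{lemma}
\label{lem:same}
Let the type space be connected and let $\Gamma$ be $1$-solvable for all types of the player. Suppose $h$ is unsplit, $T(h)$ contains all strict types, and there are at least two groups at $h$. Then types in the same group obtain the same consequences on $C_h$.
\end{lemma}

\begin{proof}
Let $P$ be a group. By connectedness, some $\theta\in P$ is adjacent to some strict $\tau\notin P$. Use the blocks of this pair, and let $\rho\in P$. For each $c\in C_h$, type $\theta$ weakly prefers $o_\rho(c)$ to $o_\tau(c)$ by Lemma~\ref{lem:groups}(b). Type $\tau$ has the opposite weak preference, by dominance. So $o_\rho(c)$ lies in the block of $o_\tau(c)$.

By Lemma~\ref{lem:groups}(b), the two consequences differ for some $c$. There $\rho$ prefers $o_\rho(c)$, by dominance, and so disagrees with $\tau$ within a block. By adjacency, $\rho$ agrees with $\theta$ within all blocks.

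For every $c\in C_h$, both $o_\rho(c)$ and $o_\theta(c)$ lie in the block of $o_\tau(c)$. Type $\rho$ weakly prefers the first, type $\theta$ weakly prefers the second, and the two types rank the block alike. Hence $o_\rho(c)=o_\theta(c)$.
\end{proof}

\emph{Part (a).} Take the pruning $\Gamma'$ of Appendix~\ref{app:prune}, which has one action per group. Every strict type keeps a dominant strategy, and so does every other type, by refinement. On any play, let $h$ be the player's first situation with at least two groups, if there is one. Each predecessor has one group, so $T(h)$ contains all strict types and Lemma~\ref{lem:same} applies. A retained situation $h'$ after $(h,b_P)$ has $T(h')\subseteq P$, so its types obtain the same consequences on $C_{h'}\subseteq C_h$. By Lemma~\ref{lem:groups}(b) at $h'$, they form one group. Thus $h'$ has one action.

\emph{Part (b).} Suppose $\Gamma$ is $1$-solvable for all her types, and let $h$ be pivotal. All moves at preceding situations are optimal for all strict types, so $h$ is unsplit and $T(h)$ contains all strict types. Some action at $h$ fails to be optimal for one strict type and, by assumption, is optimal for another. There are thus at least two groups.

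Let $\theta$ belong to the group $P$. Take any continuation of $(h,b_P)$ and any $c\in C_h$. The player's last move in $c$ is optimal for some strict type $\rho$, and $\rho\in T(h,b_P)=P$. By (R3) and Lemma~\ref{lem:same}, the consequence is $o_\rho(c)=o_\theta(c)$. Hence $b_P$ is safe for $\theta$, and so for every type that $\theta$ refines.

Conversely, suppose the safe actions exist. Let $s$ pay a type $\eta$ less than her dominant payoff in a contingency $c$. If the play of $(s,c)$ visited no pivotal situation, all her moves on it would be optimal for a strict type that refines $\eta$. They would be optimal for $\eta$, contradicting (R3). So the play visits a pivotal situation $h$. Changing $s_h$ to a safe action gives the dominant payoff on $C_h$ and changes nothing elsewhere. This single change improves $s$. $\square$

\subsection{Proof of Proposition \ref{prop:limits}}
\label{app:limits}

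\emph{Part (a).} A single agent chooses $L$ or $R$. She then chooses $w$ or $x$ after $L$, and $y$ or $z$ after $R$. Four types have the rankings $wxyz$, $xwyz$, $yzwx$, and $zywx$, and each has a strictly action dominant strategy. A fifth type has utility $1$ for $w$ and $y$ and utility $0$ for $x$ and $z$. She faces the game of Figure~2 in \citet{zhang}, up to scale. One change corrects any mistake of hers, so the mechanism is $1$-solvable. The four strict types need all four terminal nodes, so nothing can be deleted. The fifth type has no action dominant strategy, since each first action has a continuation that pays $0$ and one that pays $1$.

\emph{Part (b).} Two players have quasilinear utility and values in $\{1,3,5\}$ for access to a facility. They simultaneously say yes or no. Each is then offered access at price $2$ if the other said yes and at price $4$ otherwise, and she accepts or declines with no further information. The outcome records who has access and at what price. All types are strict. A player's announcement does not affect her own price, and one change corrects a wrong response, so the mechanism is $1$-solvable.

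Let values $3$ and $5$ say yes and value $1$ say no. The resulting rule serves both players at price $2$ if both values are at least $3$. Otherwise it serves a player, at price $4$, exactly when her value is $5$. This is equal cost sharing as in \citet{moulin}. The rule is non-bossy. If the other player has value $1$, he is never served. If he has a higher value, the only two reports that give her the same consequence are $3$ and $5$, and they give the same outcome.

Consider a pruning that implements this rule. An opponent of value $5$ must pay $4$ against value $1$ and must pay $2$ otherwise. So value $1$ says no and the other values say yes. The pruning therefore retains saying no and declining both prices, which value $1$ does, and saying yes and accepting both prices, which value $5$ does. At prices $2$ and $4$, these strategies pay value $3$ the vectors $(0,0)$ and $(1,-1)$. Neither vector is at least the other, so value $3$ has no action dominant strategy.

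\emph{Part (c).} Place $2k+2$ outcomes on a circle. The types of a single agent are the strict rankings whose upper contour sets are arcs. Every outcome other than her favorite has a better neighbor on the circle. The walk mechanism of Proposition~\ref{prop:walk} is therefore $2$-solvable. In it she either takes the initial outcome or enters one of two chains, each of which offers the other $2k+1$ outcomes in turn.

A pruning that implements the same rule and has no duplicates keeps exactly one terminal node for each outcome. One chain then keeps outcomes $y_1,\dots,y_m$, in this order, with $m\ge k+1$. Let $x$ be the outcome after $y_m$ on the circle, in the direction of that chain. The chain does not keep $x$. Take a type that ranks $y_m$ first and $x$ second, and a strategy that obtains $x$ and stops at every opportunity in that chain. Only $y_m$ improves on $x$. Obtaining it requires a change at the first situation and at each of the situations that offer $y_1,\dots,y_{m-1}$. These are $m>k$ changes. $\square$

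\subsection{Proof of Theorem \ref{thm:complexity}}
\label{app:complexity}

\emph{Preliminaries.} A strategy \emph{allows} a terminal node if it uses all of the player's moves on the path to that node. Two terminal nodes are \emph{compatible} if some contingency is consistent with both. This holds exactly when their paths do not take different actions at a situation of another player or of nature, so it can be checked in polynomial time.

As in the sequence form of \citet{vonstengel}, arrange the player's situations, her moves, and the terminal nodes in a tree. The children of a situation are its moves. The parent of a situation or terminal node is her last preceding move, or an added root if there is none. A strategy selects one child at each situation and all children at the other vertices. A backward pass therefore finds a strategy that uses a given move and avoids a given set of terminal nodes, if there is one. A strategy is dominant exactly when it avoids every node that is compatible with a higher-paying node. Dominant strategies, optimal moves, first mistakes, and corrections can thus be found in polynomial time.

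Fix a strategy $q$. Call a terminal node \emph{bad} if it is compatible with a higher-paying node that $q$ allows. Call it \emph{good} if it is not bad and is compatible with a lower-paying node that $q$ allows. A strategy improves $q$ exactly when it allows no bad node and some good node. The nodes that $q$ itself allows are pairwise incompatible, so they are neither good nor bad.

Given actions $r$ in the subtree of a vertex, let $w$ be the least number of changes after which no bad node of the subtree is selected. Let $t$ be the least number after which, in addition, a good node is selected. The pair $(w,t)$ obeys the following recursion.
\begin{itemize}
\item At a terminal node it is $(\infty,\infty)$ if the node is bad, $(0,0)$ if it is good, and $(0,\infty)$ otherwise.
\item At a move or the root, the children are combined one at a time. The pairs $(w,t)$ and $(w',t')$ give $(w+w',\min\{t+w',w+t'\})$.
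\item At a situation $h$, add $1$ to both coordinates of every child other than $r_h$, and take the coordinatewise minimum.
\end{itemize}
With $r=q$, the value of $t$ at the root is the distance from $q$ to the nearest strategy that improves it. Also, $\kappa(q,e)-1$ is the largest value of $t$ at $e$ as $r$ varies. Each coordinate is infinite or at most the number of situations, so there are polynomially many pairs. Actions in different subtrees vary independently. The set of attainable pairs can therefore be computed at every vertex, by combining children one at a time and trying each value of $r_h$. Thus $\kappa(q,e)$ is computable in polynomial time.

\emph{Part (a).} A strategy that is not dominant and has $t>k$ at the root certifies that the game is not $k$-solvable. The problem is therefore in coNP.

For hardness, take a 3-CNF formula with $n\ge4$ variables and $m\ge1$ clauses. Nature secretly chooses one of the $2n$ literals. For $k=1$, the agent chooses among $a,b_1,\dots,b_m$.
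\begin{itemize}
\item After $a$, she learns the variable of the literal but not its sign, and gives that variable a truth value. She earns $1$ if this makes the literal true and $0$ otherwise.
\item After $b_j$, she learns nothing and chooses to be careful or careless. Being careful pays $1$. Being careless pays $0$ if the literal belongs to clause $j$ and $1$ otherwise.
\end{itemize}
Playing $b_j$ carefully is dominant, and playing it carelessly is improved by one change. A continuation of $a$ is an assignment $\alpha$, which pays $1$ on exactly its $n$ true literals. No assignment improves another.

If $\alpha$ falsifies clause $j$, both continuations of $b_j$ pay $1$ on all the true literals of $\alpha$, and on at least $2n-3>n$ literals in all. Switching to $b_j$ is then an improvement. If $\alpha$ satisfies the formula, consider the strategy that plays $a$ and $\alpha$ and is careless everywhere. Switching to any $b_j$ loses on a true literal of clause $j$, so no single change improves this strategy. The game is thus $1$-solvable exactly when the formula is unsatisfiable.

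For $k\ge2$, the agent first chooses between $a$, which is as before, and continuing. If she continues, she faces $k-2$ further choices between continuing and quitting. She then chooses among quitting and $b_0,b_1,\dots,b_m$. She observes nothing about nature on this branch, and quitting pays $0$. The actions $b_j$ with $j\ge1$ are as before. After $b_0$, being careful pays $2$ and being careless pays $0$.

Every dominant strategy continues throughout and plays $b_0$ carefully, so there are no duplicates. A strategy that does not play $a$ is within $k$ changes of a dominant one. A strategy that plays $a$ and falsifies clause $j$ is improved by the at most $k$ changes that lead to $b_j$. If $\alpha$ satisfies the formula, let the agent play $a$ and $\alpha$, and quit or be careless at all other situations. An improvement must leave $a$, continue $k-2$ more times, select some $b_j$, and be careful. This takes $k+1$ changes. Again the game is $k$-solvable exactly when the formula is unsatisfiable.

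\emph{Part (b).} Reject if there is no dominant strategy. By Theorem~\ref{thm:char}, it remains to decide for each first mistake whether some $q$ that uses it violates (\ref{eq:sure}) for every correction.

For a correction $e=(g,b)$, let $B_e$ be the set of terminal nodes compatible with a lower-paying node below $e$. Call a continuation of $e$ \emph{worst} if it pays no more than any other throughout $C_g$. The worst continuations are those that select no node of $B_e$, and they are payoff-equivalent. A backward pass finds one, $r_e$, if there is any. Condition (\ref{eq:sure}) fails for $q$ and $e$ exactly when
\begin{itemize}
\item[(i)] $q$ allows a node of $B_e$, or
\item[(ii)] $r_e$ exists and $q\ge q[e,r_e]$.
\end{itemize}
Indeed, (i) says that some $q[e,r]$ pays less than $q$ in some contingency. If (i) is false, failure means that some $q[e,r]$ is payoff-equivalent to $q$, and that $r$ is then worst. The inequality in (ii) says that $q$ avoids every node compatible with a higher-paying node that $r_e$ selects.

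Try each of the at most $2^D$ ways to assign (i) or (ii) to the corrections. Each way asks for a strategy that uses the mistake, avoids one set of terminal nodes, and meets at most $D$ sets $B_e$. Fix the actions on the path to the mistake, including the mistake itself. Then compute at each vertex the subfamilies of these sets that can be met in its subtree while avoiding the forbidden nodes. Combining two children takes at most $4^D$ unions. The total time is $8^D$ times a polynomial.

The game for $k=1$ in part (a) has $D=m$. By \citet{ipz}, the exponential time hypothesis implies that satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$ times a polynomial. This gives the lower bound.

\emph{Part (c).} If there is no dominant strategy, no $k$ works. If there is one and there is no first mistake, $k=1$ works. Otherwise fix a first mistake $(h,a)$, and let $M$ be the largest payoff below it. Construct $\hat q$ from a dominant strategy that reaches $h$ by playing $a$ at $h$. After $a$, use a continuation that pays $M$ throughout $C_h$ if there is one, and otherwise one that pays $M$ in some contingency. This takes polynomial time. I claim that $\kappa(q,e)\le\kappa(\hat q,e)$ for every $q$ that uses $(h,a)$ and every correction $e=(g,b)$.

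Let $Y(q)$ and $Y(r)$ be the sets of payoffs of $q$ and of $q[e,r]$ on $C_g$. The second set does not depend on $q$. Under perfect information, terminal nodes that follow different actions at $g$ are compatible. Hence $q[e,r]$ improves $q$ exactly when
\[
\min Y(r)\ge\max Y(q)\qquad\text{and}\qquad\max Y(r)>\min Y(q).
\]
Since $\hat q$ attains $M$ on $C_h$ and earns the dominant payoff elsewhere, $\max Y(q)\le\max Y(\hat q)$. Suppose that $\hat q[e,r]$ improves $\hat q$ but $q[e,r]$ does not improve $q$. Then
\[
\max Y(r)\le\min Y(q)\le\max Y(q)\le\max Y(\hat q)\le\min Y(r),
\]
so all five numbers equal some $v$. It follows that $M=v$ and that $q$ pays $M$ throughout $C_h$. By construction $\hat q$ does so too, and outside $C_h$ it pays at least as much as $q$. Thus $\min Y(\hat q)=v=\max Y(r)$, which contradicts the improvement of $\hat q$.

Every continuation that improves $\hat q$ therefore improves $q$, which proves the claim. The inner maximum in (\ref{eq:radius}) is attained at $\hat q$, and the remaining costs are computable in polynomial time. $\square$

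\begin{thebibliography}{99}

\bibitem[Catonini and Xue(2020)]{catonini}
Catonini, E., and J. Xue. 2020. ``Local Dominance.'' Working paper.

\bibitem[Ganzfried(2025)]{ganzfried}
Ganzfried, S. 2025. ``Dominated Actions in Imperfect-Information Games.'' arXiv:2504.09716.

\bibitem[Godsil(1981)]{godsil}
Godsil, C. D. 1981. ``Matchings and Walks in Graphs.'' \emph{Journal of Graph Theory} 5: 285--297.

\bibitem[Golowich and Li(2021)]{golowich}
Golowich, L., and S. Li. 2021. ``On the Computational Properties of Obviously Strategy-Proof Mechanisms.'' arXiv:2101.05149.

\bibitem[Impagliazzo et~al.(2001)]{ipz}
Impagliazzo, R., R. Paturi, and F. Zane. 2001. ``Which Problems Have Strongly Exponential Complexity?'' \emph{Journal of Computer and System Sciences} 63: 512--530.

\bibitem[Li(2017)]{li}
Li, S. 2017. ``Obviously Strategy-Proof Mechanisms.'' \emph{American Economic Review} 107: 3257--3287.

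\bibitem[Mackenzie(2020)]{mackenzie}
Mackenzie, A. 2020. ``A Revelation Principle for Obviously Strategy-Proof Implementation.'' \emph{Games and Economic Behavior} 124: 512--533.

\bibitem[Moulin(1994)]{moulin}
Moulin, H. 1994. ``Serial Cost-Sharing of Excludable Public Goods.'' \emph{Review of Economic Studies} 61: 305--325.

\bibitem[Pycia and Troyan(2023)]{pycia}
Pycia, M., and P. Troyan. 2023. ``A Theory of Simplicity in Games and Mechanism Design.'' \emph{Econometrica} 91: 1495--1526.

\bibitem[Sato(2013)]{sato}
Sato, S. 2013. ``A Sufficient Condition for the Equivalence of Strategy-Proofness and Nonmanipulability by Preferences Adjacent to the Sincere One.'' \emph{Journal of Economic Theory} 148: 259--278.

\bibitem[Satterthwaite and Sonnenschein(1981)]{ss}
Satterthwaite, M. A., and H. Sonnenschein. 1981. ``Strategy-Proof Allocation Mechanisms at Differentiable Points.'' \emph{Review of Economic Studies} 48: 587--597.

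\bibitem[Selten(1975)]{selten}
Selten, R. 1975. ``Reexamination of the Perfectness Concept for Equilibrium Points in Extensive Games.'' \emph{International Journal of Game Theory} 4: 25--55.

\bibitem[von Stengel(1996)]{vonstengel}
von Stengel, B. 1996. ``Efficient Computation of Behavior Strategies.'' \emph{Games and Economic Behavior} 14: 220--246.

\bibitem[Yang and Dworczak(2026)]{yang}
Yang, F., and P. Dworczak. 2026. ``Searchable Menus.'' arXiv:2608.17446.

\bibitem[Zhang(2026)]{zhang}
Zhang, L. 2026. ``Recognizing Dominance through Local Improvement.'' arXiv:2610.40243.

\end{thebibliography}

\end{document}
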